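\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sr}{\mathsf{r}}
\DeclareMathOperator{\im}{Im}
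\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Discrete Gerdjikov--Ivanov models of every order and their convergence from a Cauchy operator scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gerdjikov--Ivanov (GI) equation and the third-order member of its hierarchy were recently discretized by Mu and Zhao, who obtained eight lattice models with square roots and computed their formal continuum limits. We discretize every flow of the hierarchy and prove convergence. The eight models are shown to follow from one zero-curvature equation, whose conjugate reduction is an explicit, nowhere singular and multidimensionally consistent map. For each $k\ge2$ we give lattice parameters of period $\lfloor k/2\rfloor$ for which the lattice solution converges to the solution of the $k$-th GI flow with error $O(h^2)$. This holds for smooth compactly supported data of any size, on any bounded region of space-time, and without spectral assumptions. No shorter period has the $k$-th flow as a continuum limit. In particular, the autonomous lattice cannot go beyond $k=3$.

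\begin{description}
\item[Keywords:] Gerdjikov--Ivanov hierarchy, integrable discretization, Lax pair, Cauchy matrix scheme, continuum limit, convergence
\end{description}
\end{abstract}

\section{Introduction}

The derivative nonlinear Schr\"odinger (NLS) equation has three standard gauge equivalent forms, due to Kaup and Newell \cite{KN}, to Chen, Lee and Liu (CLL) \cite{CLL}, and to Gerdjikov and Ivanov \cite{GI}. We write the last one as
\begin{equation}\label{GI}
U_t+\ii U_{xx}-2U^2U_x^*+2\ii|U|^4U=0,
\end{equation}
where $*$ is complex conjugation. It is the member $k=2$ of a hierarchy of flows of orders $k=2,3,\dots$, all attached to the spectral problem
\begin{equation}\label{U}
\Phi_x=\cU\Phi,\qquad
\cU=\cU[U]=\begin{pmatrix}-\frac{\ii}{2}\lambda+\ii|U|^2&-\ii\lambda U^*\\ -\ii U&\frac{\ii}{2}\lambda-\ii|U|^2\end{pmatrix}.
\end{equation}
The member $k=3$ is the higher-order GI equation
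\begin{equation}\label{hGI}
U_t+U_{xxx}+6\ii U|U_x|^2+6|U|^4U_x=0.
\end{equation}
Global existence for large data for $k=2$ was established in \cite{JLPS,BP}, and well-posedness of higher flows is studied in \cite{Adams}.

Lattice versions of derivative NLS systems go back to Date, Jimbo and Miwa \cite{DJM}. Tsuchida found semi-discrete versions \cite{T02,T15}. He also used the binary Darboux matrix of the CLL hierarchy to obtain a fully discrete massive Thirring model and a Yang--Baxter map \cite{T24}; see \cite{KM} for related maps. The closest work to ours is that of Mu and Zhao \cite{MZ}. They constructed four discrete GI (dGI) models for \eqref{GI} and four discrete higher-order GI (dhGI) models for \eqref{hGI}, together with soliton solutions and reductions. They asked for Lax pairs and for a principle that relates the four models in a family. Their construction has since been carried over to the negative flow \cite{MZ2}. The models of \cite{MZ} are implicit and contain square roots, they cover the orders two and three, and their continuum limits are obtained by Taylor expansion.

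That lattice shifts formally encode a whole hierarchy is a classical idea \cite{Miwa,WC,WH}. Proving convergence of solutions is harder, because reaching a fixed time in the $k$-th flow takes about $h^{-k}$ steps on a mesh of size $h$. Rigorous limits are known for integrable lattices with continuous time, such as the Ablowitz--Ladik and Toda lattices \cite{KOVW,KL}, and explicit solution formulae have given convergent schemes for other integrable equations \cite{ACD}. We know of no such result for the higher derivative NLS flows.

The Cauchy matrix method \cite{NAH}, used in \cite{MZ}, is the finite-rank case of direct linearization \cite{FA}. We use it with a measure in place of finitely many eigenvalues. Following an idea of Zhou \cite{Zhou}, we place the measure on a contour that passes above all eigenvalues and spectral singularities. The lattice solution and the continuous solution then become values of one smooth functional at two nearby measures.

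In this paper we obtain the following results.
\begin{itemize}
\item All eight models of \cite{MZ} follow from one zero-curvature equation, and generically any two models of a family imply it. Its conjugate reduction is solved explicitly and without singularities for all data (Propositions \ref{P-eight} and \ref{P-map}).
\item The $k$-th flow is a continuum limit of this lattice, with one constant and one $d$-periodic parameter, if and only if $d\ge\lfloor k/2\rfloor$. Parameters of minimal period come from the eigenvalues of an explicit tridiagonal matrix (Theorems \ref{T-lower} and \ref{T-par}).
\item For every $k\ge2$ and every $U_0\in C_c^\infty(\RR)$, the lattice solution with sampled data converges to the solution of the $k$-th flow with error $O(h^2)$, uniformly on bounded sets (Theorem \ref{T-main}).
\end{itemize}
The last statement is our main result. For $k=2,3$ it concerns the autonomous models of \cite{MZ}.

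Section \ref{S2} sets up the Cauchy operator scheme. Section \ref{S3} treats the lattice system, and Section \ref{S4} the choice of its parameters. Convergence is proved in Section \ref{S5}, and Section \ref{S6} concludes. The appendix contains the comparison with the formulae of \cite{MZ}.

\section{Cauchy operator scheme}\label{S2}

We write $\phi^\#(\lambda)=\phi(\lambda^*)^*$ and $\sigma_3=\diag(1,-1)$, and denote the standard basis vectors by $e_j$. Let $\HH$ be the set of matrix functions of the form
\begin{equation}\label{Y}
Y=\begin{pmatrix}\beta^\#&-\lambda\alpha^\#\\ \alpha&\beta\end{pmatrix},\qquad \det Y=\beta\beta^\#+\lambda\alpha\alpha^\#.
\end{equation}
It is closed under products and adjugates. With $\lambda=\zeta^2$ we put $Y^\circ=\diag(1,\zeta)\,Y\diag(1,\zeta)^{-1}$.

We first recall the hierarchy. There is a unique formal series $\cR=-\frac{\ii}{2}\sigma_3+\sum_{j\ge1}\cR_j\zeta^{-j}$ with
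\begin{equation}\label{R}
\cR_x=[\cU^\circ,\cR],\qquad \cR^2=-\tfrac14I.
\end{equation}
The first equation determines the off-diagonal part of $\cR_j$ recursively, and the second its diagonal part. Define $\cV_k\in\HH$ by letting $\cV_k^\circ$ be the polynomial part of $\zeta^{2k}\cR$. Then $\cV_1=\cU$. The \emph{$k$-th GI flow} is the compatibility condition of \eqref{U} and $\Phi_t=\cV_k\Phi$, namely $U_t=-(\cR_{2k+1})_{21}$. For $k=2,3$ this is \eqref{GI} and \eqref{hGI}.

Let $\CC^\pm$ be the open half-planes and $\omega(z)=1+|z|+1/\im z$. A complex measure $\mu$ on $\CC^+$ is \emph{admissible} if $\|\mu\|_s=\int\omega^s\,d|\mu|<\infty$ for all $s$. Let $\cB$ be the Banach space of functions holomorphic in $\CC^+$ and continuous on $\overline{\CC^+}\cup\{\infty\}$. Our determining equations, for $\beta,\lambda\alpha^\#\in\cB$, are
\begin{equation}\label{DE}
\alpha(\lambda)=\int\frac{\beta(z)\,d\mu(z)}{\lambda-z},\qquad
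\beta^\#(\lambda)=1-\int\frac{z\alpha^\#(z)\,d\mu(z)}{\lambda-z},\qquad \im\lambda\le0.
\end{equation}
The master function is
\[
S[\mu]=\int\beta\,d\mu=\lim_{\lambda\to\infty}\lambda\alpha(\lambda).
\]
For a finite sum of point masses this is the scalar soliton formula of \cite[\S3.5]{MZ}.

\begin{lemma}\label{L-solv}
For every admissible $\mu$, system \eqref{DE} has exactly one solution, and the matrix \eqref{Y} has determinant $1$ on $\RR$. Both $\beta$ and $S$ depend smoothly on $\mu$ in the norm $\|\cdot\|_2$. Moreover $S[\theta\mu]=\theta S[\mu]$ for constants $\theta$ with $|\theta|=1$.
\end{lemma}

\begin{proof}
Put
\[
(\cA\phi)(\lambda)=\int\frac{\phi(z)^*\,d\mu(z)^*}{\lambda-z^*},\qquad \cK\phi=\cA(\lambda\cA\phi).
\]
Then \eqref{DE} reads $\alpha^\#=\cA\beta$, $\beta+\cK\beta=1$. For $\im\lambda\ge0$ we have $|\lambda-z^*|^{-1}\le\omega$ and $|\lambda||\lambda-z^*|^{-1}\le\omega^2$. Hence $\cA\phi$, $\lambda\cA\phi$ and $(\cA\phi)'$ are bounded by $\|\mu\|_2\|\phi\|$. By the Arzel\`a--Ascoli theorem, $\cK$ is a compact linear operator on $\cB$.

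Let $\beta+\cK\beta=\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $\alpha^\#=\cA\beta$. For real $\lambda$,
\[
\beta\beta^\#+\lambda\alpha\alpha^\#=\varepsilon\beta(\lambda)+\int\frac{\lambda\alpha^\#(\lambda)\beta(z)-z\alpha^\#(z)\beta(\lambda)}{\lambda-z}\,d\mu(z).
\]
As a function of $\lambda$, the integrand lies in $\cB$ and vanishes at infinity. By the maximum principle it is bounded by $C/\im z$. So the right side lies in $\cB$, and it is real on $\RR$. By reflection and Liouville's theorem it equals its value $\varepsilon^2$ at infinity.

If $\varepsilon=0$, then $|\beta|^2+\lambda|\alpha|^2=0$ on $\RR$. Thus $\beta$ vanishes for $\lambda>0$, and hence identically. The Fredholm alternative shows that $I+\cK$ is invertible. The case $\varepsilon=1$ gives $\det Y=1$. Finally, $\cK$ is a bounded real quadratic function of $\mu$ and is unchanged under $\mu\mapsto\theta\mu$. This gives the remaining claims.
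\end{proof}

The next two statements are the usual dressing argument. Let $\cW_\mu$ be the set of rows $(\phi,\psi)$, with $\phi$ holomorphic in $\CC^-$ and $\psi$ in $\CC^+$, both continuous up to $\RR$ and of polynomial growth, such that
\begin{equation}\label{W}
\phi(\lambda)-\int\frac{\psi(z)\,d\mu(z)}{\lambda-z}\qquad\text{and}\qquad
\psi(\lambda)+\int\frac{z^*\phi(z^*)\,d\mu(z)^*}{\lambda-z^*}
\end{equation}
are polynomials.

\begin{lemma}\label{L-mod}
$\cW_\mu$ consists of the combinations of the rows of $Y$ with polynomial coefficients.
\end{lemma}

\begin{proof}
The rows of $Y$ lie in $\cW_\mu$, with polynomials $(1,-S^*)$ and $(0,1)$. Multiplication by $\lambda$ preserves $\cW_\mu$ and multiplies both polynomials by $\lambda$, up to additive constants. By induction on the degree, we can subtract a combination of the rows of $Y$ from any element so that both polynomials vanish. Then $\psi\in\cB$ and $\psi+\cK\psi=0$, so $\psi=0$ and $\phi=0$.
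\end{proof}

\begin{prop}\label{P-cont}
Let $\mu$ be admissible, with $(1+|z|)^{k-1}\im z$ bounded on its support. Put $\vartheta(z)=zx+z^kt$. Then $U(x,t)=S[e^{\ii\vartheta}\mu]$ is a smooth solution of the $k$-th GI flow on $\RR^2$.
\end{prop}

\begin{proof}
The assumption makes $e^{\ii\vartheta}\mu$ a smooth function of $(x,t)$ in every norm $\|\cdot\|_s$. Differentiating \eqref{W} shows that the rows of $Y_x-\frac{\ii}{2}\lambda Y\sigma_3$ and of $Y_t-\frac{\ii}{2}\lambda^kY\sigma_3$ lie in $\cW_{e^{\ii\vartheta}\mu}$. By Lemma \ref{L-mod} these matrices equal $\cU'Y$ and $\cV'Y$, with $\cU',\cV'$ polynomial in $\lambda$. Since $Y$ is lower triangular at $\lambda=0$, so are $\cU'$ and $\cV'$. Hence $\cU'^\circ$ and $\cV'^\circ$ are polynomial in $\zeta$.

Expanding $1/(\lambda-z)$ in \eqref{DE} gives an asymptotic series, differentiable in $x$ and $t$,
\begin{equation}\label{Yexp}
Y^\circ\sim I+\zeta^{-1}\begin{pmatrix}0&-U^*\\ U&0\end{pmatrix}+\cdots,\qquad\zeta\to+\infty.
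\end{equation}
So $\cU'^\circ$ and $\cV'^\circ$ are the polynomial parts of $\zeta^2\cR'$ and $\zeta^{2k}\cR'$, where $\cR'=-\frac{\ii}{2}Y^\circ\sigma_3(Y^\circ)^{-1}$. Formula \eqref{Yexp} and $\cR'^2=-\frac14I$ give $\cU'=\cU[U]$. Then $\cR'$ satisfies \eqref{R}, so $\cR'=\cR$ and $\cV'=\cV_k$. Thus $Ye^{-\ii\vartheta(\lambda)\sigma_3/2}$ is an invertible solution of both linear equations.
\end{proof}

\section{Discrete GI models}\label{S3}

\subsection{Lax pair of the dGI and dhGI models}

A tilde denotes the shift $n\mapsto n+1$ and a hat the shift $m\mapsto m+1$. Let $p,q$ be non-real with $q\ne p,p^*$. We place fields $u,v$ on the vertices, $f,g$ on the horizontal edges and $F,G$ on the vertical edges. Put
\[
a=\wt u-u,\qquad b=\wt v-v,\qquad A=\wh u-u,\qquad B=\wh v-v,
\]
and impose
\begin{equation}\label{edge}
fg=|p|^2,\quad f+g=p+p^*+ab,\qquad FG=|q|^2,\quad F+G=q+q^*+AB.
\end{equation}
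These relations say that the matrices
\[
L=\begin{pmatrix}f-\lambda&\lambda b\\-a&g-\lambda\end{pmatrix},\qquad
M=\begin{pmatrix}F-\lambda&\lambda B\\-A&G-\lambda\end{pmatrix}
\]
have determinants $(\lambda-p)(\lambda-p^*)$ and $(\lambda-q)(\lambda-q^*)$. Our lattice system is \eqref{edge} together with
\begin{equation}\label{ZC}
\wh LM=\wt ML.
\end{equation}
Using \eqref{edge} and the identities $\wh a+A=\wt A+a$, $\wh b+B=\wt B+b$, we find
\begin{equation}\label{defect}
\wh LM-\wt ML=\begin{pmatrix}\delta_1-\lambda\Delta&\lambda E_2\\-E_1&\delta_2+\lambda\Delta\end{pmatrix},
\end{equation}
where $\delta_1=\wh fF-\wt Ff$, $\delta_2=\wh gG-\wt Gg$ and
\begin{gather*}
\Delta=\wh f+F+\wh bA-\wt F-f-\wt Ba,\\
E_1=\wh aF+\wh gA-\wt Af-\wt Ga,\qquad E_2=\wh fB+\wh bG-\wt Fb-\wt Bg.
\end{gather*}

The fields $u_3,\nu$ and the square roots $P,Q$ of \cite[\S3.2]{MZ} are
\begin{equation}\label{dict}
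u_3=\Theta u,\quad \nu=\Theta^{-1}v,\quad P=f-g,\quad Q=F-G,\qquad \Theta=(p^*/p)^n(q^*/q)^m.
\end{equation}
We treat the roots as unknowns on the edges and do not fix a branch in advance.

\begin{prop}\label{P-eight}
In the variables \eqref{dict}, the four dGI models of \cite{MZ} are
\begin{equation}\label{four}
E_1+\xi\Delta=0,\quad E_2-\eta\Delta=0,\qquad
(\xi,\eta)=(a,b),\ (-\wt A,-\wt B),\ (A,B),\ (-\wh a,-\wh b).
\end{equation}
The four dhGI models are the case of purely imaginary $p,q$. In particular \eqref{ZC} implies all of them. Conversely, suppose that two models with different values of $(\xi,\eta)$ hold on a quadrilateral, and that $\wh f+F+\wh bA\ne\wh g+G+\wh aB$ there. Then \eqref{ZC} holds on that quadrilateral.
\end{prop}

\begin{proof}
The first two statements are verified in Appendix \ref{App}. For the converse, subtracting the two models gives $\Delta=0$, and then $E_1=E_2=0$. Put $\mathcal N=\wh LM$. By \eqref{defect}, $\mathcal N$ and $\mathcal N-\diag(\delta_1,\delta_2)$ have the same determinant, so $\delta_1\mathcal N_{22}+\delta_2\mathcal N_{11}=\delta_1\delta_2$. The coefficient of $\lambda^2$ gives $\delta_2=-\delta_1$. The coefficient of $\lambda$ then gives $\delta_1(\wh f+F+\wh bA-\wh g-G-\wh aB)=0$. Hence $\delta_1=\delta_2=0$.
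\end{proof}

\subsection{Local conjugate reduction}

From now on $v=u^*$, $f=g^*$ and $F=G^*$, so that $L,M\in\HH$. Let $\Sp_p$ be the set of matrices
\[
L=\begin{pmatrix}g^*-\lambda&\lambda a^*\\-a&g-\lambda\end{pmatrix}\quad\text{with}\quad\det L=(\lambda-p)(\lambda-p^*).
\]
The proof below is the standard refactorization argument for Yang--Baxter maps \cite{Ves}. Compare \cite{T24} for the CLL gauge and \cite{KIPP} for a similar map on spheres.

\begin{prop}\label{P-map}
The map $L\mapsto\ker L(p)$ is a bijection from $\Sp_p$ onto $\CC P^1$, with inverse
\begin{equation}\label{sphere}
a=\frac{(p^*-p)\psi_1^*\psi_2}{|\psi_1|^2+p^*|\psi_2|^2},\qquad
g=p^*\,\frac{|\psi_1|^2+p|\psi_2|^2}{|\psi_1|^2+p^*|\psi_2|^2},\qquad[\psi_1:\psi_2]\in\CC P^1.
\end{equation}
For all $L\in\Sp_p$ and $\wt M\in\Sp_q$, equation \eqref{ZC} has exactly one solution $\wh L\in\Sp_p$, $M\in\Sp_q$. It is given by
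\begin{equation}\label{map}
\ker M(q)=L(q)^{-1}\ker\wt M(q),\qquad \wh L=\wt MLM^{-1},
\end{equation}
and it satisfies $\wh a+A=\wt A+a$.
\end{prop}

\begin{proof}
The matrix $L(p)$ is singular. It is nonzero because $p$ is not real. The condition $L(p)\psi=0$ is equivalent to
\[
p^*\psi_2^*a+\psi_1^*g=p^*\psi_1^*,\qquad -\psi_1a+\psi_2g=p\psi_2.
\]
The determinant of this system is $|\psi_1|^2+p^*|\psi_2|^2\ne0$, and its solution is \eqref{sphere}. For this solution $\det L$ is a real monic quadratic vanishing at $p$, so $L\in\Sp_p$.

Since $L(q)$ and $\wh L(q)$ are invertible, \eqref{ZC} forces \eqref{map}. Conversely, define $M$ by \eqref{map}. The image of $\adj M(q)$ is $\ker M(q)$, so $\wt ML\adj M$ vanishes at $q$. It lies in $\HH$, so it also vanishes at $q^*$ and is divisible by $\det M$. Hence $\wh L$ is a polynomial in $\HH$ with $\det\wh L=\det L$ and $\wh L^\circ=-\zeta^2I+O(\zeta)$. This means $\wh L\in\Sp_p$. The last claim is the coefficient of $\zeta^3$ in \eqref{ZC}.
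\end{proof}

Thus the bottom and right edges of a quadrilateral determine the other two, by rational formulae whose denominators never vanish. The same argument shows that a product of such matrices, with disjoint pairs $\{p_j,p_j^*\}$ in a given order, determines its factors. The two ways of reversing the order of three factors therefore agree. This is consistency around the cube, and a third lattice direction is an auto-B\"acklund transformation.

\subsection{Solutions}

Nothing above changes if $q$ depends on $m$. Let $p,q_0,q_1,\ldots\in\CC^+$ with $q_m\ne p$. For $m\ge0$ put
\begin{equation}\label{rho}
w_p(\lambda)=\frac{1-\lambda/p}{1-\lambda/p^*},\qquad
\rho_{n,m}=w_p^n\prod_{j<m}w_{q_j},\qquad
\Theta_{n,m}=\Big(\frac{p^*}{p}\Big)^n\prod_{j<m}\frac{q_j^*}{q_j}.
\end{equation}
The function $\rho_{n,m}$ is the plane wave factor. The vacuum $u=0$, $g=p$, $G=q_m$ has the wave function
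\[
\Psi^0_{n,m}=\diag(p^*-\lambda,p-\lambda)^n\prod_{j<m}\diag(q_j^*-\lambda,q_j-\lambda),\qquad \Psi^0_{22}/\Psi^0_{11}=\rho/\Theta.
\]

\begin{prop}
If $\mu$ has compact support in $\CC^+\setminus\{p\}$, then $u_{n,m}=\Theta_{n,m}^{-1}S[\rho_{n,m}\mu]$ is the vertex field of a solution of the reduced system that is finite at every site.
\end{prop}

\begin{proof}
Let $Y$ belong to the measure $\mu'=\rho\mu/\Theta$. By \eqref{W}, the rows of $\wt Y\diag(p^*-\lambda,p-\lambda)$ lie in $\cW_{\mu'}$. So this matrix equals $LY$ with a polynomial $L\in\HH$. Taking determinants and using \eqref{Yexp} gives $L\in\Sp_p$ with $a=\wt u-u$. The same holds for $M$, and then $Y\Psi^0$ solves both linear equations.
\end{proof}

Point masses give $N$-soliton solutions, and rational densities on small circles give multiple-pole solutions.

\section{Discrete higher-order GI models}\label{S4}

\subsection{A lower bound for the period}

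As in \cite{MZ}, a continuum limit is identified by the limit of the plane wave factor, which for the $k$-th flow must be $e^{\ii(\lambda x+\lambda^kt)}$. The next theorem allows any dependence of the parameters on the mesh, and so covers iterated limits as well.

\begin{theorem}\label{T-lower}
Consider a sequence of functions $\rho=\prod_{j=1}^Jw_{p_j}^{n_j}$, with $J$ fixed, non-real $p_j$ and real $n_j$. Suppose that their Taylor coefficients at $\lambda=0$ converge to those of $e^{\ii(\lambda x+\lambda^kt)}$, where $k\ge2$ and $t\ne0$. Then $k\le2J-1$. In particular, if $p$ is constant and $q_m$ has period $d$, then $d\ge\lfloor k/2\rfloor$.
\end{theorem}

\begin{proof}
We have $\log\rho=\sum_{l\ge1}\mathfrak m_l\lambda^l/l$, where
\[
\mathfrak m_l=\sum_{j=1}^Jn_j\big((p_j^*)^{-l}-p_j^{-l}\big),\qquad l\ge0.
\]
The Hankel matrix $(\mathfrak m_{i+j})_{0\le i,j\le k}$ is a sum of $2J$ matrices of rank at most one. In the limit $\mathfrak m_k\to\ii kt\ne0$ and $\mathfrak m_l\to0$ for $l>k$, so the limiting matrix is invertible. Rank cannot increase in a limit, so $k+1\le2J$. For the last claim take $J=d+1$.
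\end{proof}

\subsection{Construction of the models}

Let $d=\lfloor k/2\rfloor$ and fix a real $c>d$. For odd $k$ we also allow $d-1<c<d$. Put
\[
c_j=\frac{c^2-j^2}{4j^2-1},\qquad
\gamma=\begin{cases}\pm\sqrt{c_d},&k\text{ even},\\0,&k\text{ odd},\end{cases}\qquad
\kappa=\begin{cases}2c\gamma\,c_1\cdots c_{d-1},&k\text{ even},\\-2c\,c_1\cdots c_d,&k\text{ odd}.\end{cases}
\]
Then $\kappa\ne0$, and both signs of $\kappa$ are available for every $k$. Define the $d\times d$ matrices
\[
H_0=\sum_{j=1}^{d-1}\sqrt{c_j}\,(e_je_{j+1}^T+e_{j+1}e_j^T)+\gamma\,e_de_d^T,\qquad H=H_0-\ii c\,e_1e_1^T.
\]
Let $\varsigma_0,\dots,\varsigma_{d-1}$ be the eigenvalues of $H$. For a mesh size $h>0$ we choose
\begin{equation}\label{par}
p=\frac{2\ii}{h},\qquad q_j=\frac{2}{h\varsigma_j}\quad(0\le j<d),\qquad q_{m+d}=q_m.
\end{equation}

\begin{theorem}\label{T-par}
The parameters \eqref{par} satisfy $q_j\in\CC^+\setminus\{p\}$. With $y=h\lambda/2$ we have, near $y=0$,
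\begin{equation}\label{phase}
w_p=e^{2\ii\arctan y},\qquad \prod_{j=0}^{d-1}w_{q_j}=w_p^{\,c}\,e^{\ii\varphi(y)},\qquad\varphi(y)=\kappa y^k+O(y^{k+2}),
\end{equation}
where $\varphi$ is holomorphic, independent of $h$, and real for real $y$.
\end{theorem}

\begin{proof}
An eigenvector $\psi$ of $H$ has $\psi_1\ne0$, since $H$ is tridiagonal with nonzero off-diagonal entries. Hence $\im\varsigma\,|\psi|^2=-c|\psi_1|^2<0$, and $q_j\in\CC^+$.

We have $\det(I-yH)=\det(I-yH_0)(1+\ii cyT_1)$ with $T_1=((I-yH_0)^{-1})_{11}$. Therefore
\[
\prod_jw_{q_j}=\frac{1+\ii cyT_1}{1-\ii cyT_1}=e^{2\ii\arctan(cyT_1)}.
\]
Taking Schur complements gives
\[
T_j=\frac1{1-c_jy^2T_{j+1}}\quad(j<d),\qquad T_d=\frac1{1-\gamma y}.
\]
Euler's continued fraction \cite[\S4.25]{DLMF} states that $\tan(c\arctan y)=cyT_1^0$, where $T_j^0=1/(1-c_jy^2T^0_{j+1})$ for all $j\ge1$. Thus
\[
T_d-T_d^0=\begin{cases}\gamma y\,(1+O(y^2)),&k\text{ even},\\-c_dy^2(1+O(y^2)),&k\text{ odd}.\end{cases}
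\]
In the even case the $y^2$ terms cancel because $\gamma^2=c_d$. For $j<d$ we have
\[
T_j-T_j^0=c_jy^2T_jT_j^0(T_{j+1}-T_{j+1}^0),\qquad T_jT_j^0=1+O(y^2).
\]
Hence $2cy(T_1-T_1^0)=\kappa y^k(1+O(y^2))$. So $\varphi=2\arctan(cyT_1)-2\arctan(cyT_1^0)$ satisfies \eqref{phase}.

By \eqref{phase}, suitable powers of $w_p^{-c}\prod_jw_{q_j}$ tend to $e^{\ii\kappa\lambda^k}$ as $h\to0$. If some $q_j$ were equal to $p$, only $d$ parameters would occur. Theorem \ref{T-lower} would then give $k\le2d-1$, which is false.
\end{proof}

We assign to the site $(n,m)=(n,d\tau)$, $\tau=0,1,2,\dots$, the coordinates
\begin{equation}\label{xt}
x=h(n+c\tau),\qquad t=\kappa(h/2)^k\tau.
\end{equation}
By \eqref{phase}, $\rho_{n,d\tau}\to e^{\ii(\lambda x+\lambda^kt)}$. So the bound in Theorem \ref{T-lower} is attained.

\begin{remark}
For $k=2,3$ the lattice is autonomous, and $q$ equals $2/(h(\gamma-\ii c))$ and $p/c$ respectively. These are dGI and dhGI models of \cite{MZ}. For $k=5$ and $c=3$ one finds $\varsigma_{0,1}=\frac12(\pm\sqrt{5/3}-3\ii)$ and $\kappa=-16/3$. For odd $k$, the product in \eqref{phase}, viewed as a function of $w_p$, is Thiran's maximally flat all-pass filter \cite{Thiran}.
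\end{remark}

\section{Continuum limits: from the lattice to the GI hierarchy}\label{S5}

Let $U_0\in C^\infty(\RR)$ be supported in $[-\ell,\ell]$. Let $h=\ell/N$, with the integer $N$ so large that $h\sup|U_0|^2\le\frac12$. Put $V_n=\frac12(U_0(nh)+U_0(nh+h))$. With the parameters \eqref{par} we prescribe
\begin{equation}\label{data}
\begin{gathered}
u_{n,0}=(-1)^nU_0(nh),\qquad g_{n,0}=2|V_n|^2+\frac{2\ii}{h}\sqrt{1-h^2|V_n|^4}\qquad(n\in\mathbb Z),\\
u_{n,m}=0,\qquad g_{n,m}=p,\qquad G_{n,m}=q_m\qquad(n\ge N,\ m\ge0).
\end{gathered}
\end{equation}
These data satisfy \eqref{edge}. Applying \eqref{map} row by row, from right to left, gives a unique solution on $\mathbb Z\times\mathbb Z_{\ge0}$. Each value is reached in finitely many explicit steps.

\begin{theorem}[\textbf{Convergence}]\label{T-main}
Let $k\ge2$ and let $U_0$ be as above. There is a smooth solution $U$ of the $k$-th GI flow on $\RR^2$ with $U(\cdot,0)=U_0$ and the following property. For every $K>0$ there are $C$ and $N_0$ such that
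\begin{equation}\label{main}
\big|\Theta_{n,d\tau}\,u_{n,d\tau}-U(x,t)\big|\le Ch^2
\end{equation}
for all $N\ge N_0$ and all sites whose coordinates \eqref{xt} satisfy $|x|,|t|\le K$. Every solution in $C^1(\mathcal I;\mathcal S(\RR))$ with the same data, on an interval $\mathcal I\ni0$, coincides with $U$.
\end{theorem}

The factor $\Theta$ has modulus one, and $\Theta u$ is the field $u_3$ of \cite{MZ}. In the proof, constants may depend on $U_0,k,c,K$ and on the exponent $s$, but not on $h$, $\lambda$ or the site.

\subsection{Scattering data}

Put $D_\pm=1\pm\ii h\lambda/2$, $w=w_p=D_+/D_-$ and $\Lambda=\diag(1/p^*,1/p)$. From \eqref{data},
\begin{equation}\label{cL}
\cL_n:=\Lambda^{n+1}L_{n,0}\Lambda^{-n}=\sqrt{1-h^2|V_n|^4}\;I+h\,\cU[V_n],\qquad\det\cL_n=D_+D_-.
\end{equation}
Define $\chi_n$ and the lattice scattering data by
\[
\chi_{n+1}=\cL_n\chi_n/D_-,\qquad \chi_n=e_1\ \ (n\le-N),\qquad \chi_N=(\sa_h,\sbb_hw^N)^T,\qquad\sr_h=\sbb_h/\sa_h.
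\]
The vectors $\chi_n$ are rational in $\lambda$ and have no pole except $p^*$. Let $\cE(x,x')$ be the propagator of \eqref{U} for $U_0$. The continuous scattering data are
\[
\sa=e^{\ii\lambda\ell}\cE_{11}(\ell,-\ell),\qquad\sbb=\cE_{21}(\ell,-\ell),\qquad\sr=\sbb/\sa.
\]

The gauge matrix $Z=\left(\begin{smallmatrix}1&U_0^*\\0&1\end{smallmatrix}\right)$ removes $\lambda$ from the potentials of both problems:
\begin{align}
Z\cU Z^{-1}+Z_xZ^{-1}&=-\tfrac{\ii}{2}\lambda\sigma_3+\begin{pmatrix}0&U_{0,x}^*-\ii|U_0|^2U_0^*\\-\ii U_0&0\end{pmatrix},\label{AKNS}\\
Z(nh+h)\,\cL_n\,Z(nh)^{-1}&=\diag(D_-,D_+)+h\,\cQ_h(nh).\label{dAKNS}
\end{align}
Here $\cQ_h(x)$ is independent of $\lambda$ and supported in $[-\ell-h,\ell]$, and each of its derivatives is bounded uniformly in $h$. By \eqref{AKNS}, $\cE(x,x')$ is bounded for $x,x'\in[-\ell,\ell]$ and $\lambda$ in any horizontal strip. We shall also use
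\begin{equation}\label{wbd}
\frac{1-\frac h2\im\lambda}{1+\frac h2\im\lambda}\le|w|\le1,\qquad \im\lambda\ge0.
\end{equation}

\begin{lemma}\label{L-decay}
There are $R\ge2$ and $\sa_0>0$ such that, for all small $h$, all $s\ge1$, and all $\lambda$ with $\im\lambda\ge0$ and $|\lambda|\ge R$,
\[
|\sa_h|\ge\sa_0,\qquad|\sbb_hw^N|\le C_s(|\lambda|^{-1}+h)^s.
\]
\end{lemma}

\begin{proof}
Put $\cQ=\cQ_h/D_-$ and note that $|D_-|\ge1$. Since $Z=I$ for $|x|\ge\ell$, we may compute $\chi_N$ with the matrices $\mathcal T_n=\diag(1,w)+h\cQ(nh)$. Let
\[
\epsilon=\frac h{1-w}=\frac{\ii}{\lambda}+\frac h2,
\]
so that $|\epsilon|\le|\lambda|^{-1}+h\le1$. For a smooth function $\eta$, write $\wt\eta(x)=\eta(x+h)$ and
\[
\mathcal F(\eta)=\cQ_{21}+\cQ_{22}\eta-\frac{\wt\eta-\eta}h-(\cQ_{11}+\cQ_{12}\eta)\wt\eta.
\]
On bounded sets $\mathcal F$ is Lipschitz from $C^{j+1}$ to $C^j$, uniformly in $h$ and $\lambda$. Define $\eta_0=0$ and $\eta_{s+1}=\epsilon\mathcal F(\eta_s)$. By induction, $\eta_s$ is supported in $[-\ell-sh,\ell]$ and $\|\eta_{s+1}-\eta_s\|_{C^j}\le C_{s,j}|\epsilon|^{s+1}$.

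Now set
\[
\mathcal T_n'=\begin{pmatrix}1&0\\-\eta_s(nh+h)&1\end{pmatrix}\mathcal T_n\begin{pmatrix}1&0\\\eta_s(nh)&1\end{pmatrix}.
\]
Its lower left entry is
\[
h\big(\mathcal F(\eta_s)-\eta_s/\epsilon\big)=h(\eta_{s+1}-\eta_s)/\epsilon=O(h|\epsilon|^s),
\]
and $\mathcal T_n'=\diag(1,w)+O(h)$. We have $\chi_N=\mathcal T'_{N-1}\cdots\mathcal T'_{-N-s}e_1$. This product has $O(1/h)$ factors, each of norm at most $1+Ch$. Deleting all the lower left entries therefore changes it by $O(|\epsilon|^s)$, and the resulting triangular product maps $e_1$ to $\prod_n(1+O(h))\,e_1$.

This proves the bound for the second component of $\chi_N$. With $s=1$ it also shows that the first component is bounded away from zero once $h$ and $|\epsilon|$ are small.
\end{proof}

\begin{lemma}\label{L-cons}
We have $|\sa|\ge\sa_0$ for $\im\lambda\ge0$, $|\lambda|\ge R$. If in addition $\im\lambda\le R$, then for every $s$ we have $|\sr|\le C_s|\lambda|^{-s}$ and
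\begin{equation}\label{rdiff}
|\sr_h-\sr|\le C_sh^2|\lambda|^{-s}+Ch^3|\lambda|^4\qquad\text{for }|\lambda|\le h^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ lie in a fixed horizontal strip, with $1\le|\lambda|\le h^{-1/2}$. Put $\cL_n'=\cL_n/\sqrt{D_+D_-}$ and $\Pi=\cL'_{N-1}\cdots\cL'_{-N}$. Then $\sa_h=w^N\Pi_{11}$ and $\sbb_h=\Pi_{21}$.

With $x=nh$, both $\cL'_n$ and $\cE(x+h,x)$ are smooth functions of $(x,h,h\lambda)$. By \eqref{cL}, $\cL'_n=\sqrt{I+X^2}+X$, where $X=h\,\cU[V_n]/\sqrt{D_+D_-}$ and $X^2$ is scalar. So both have the second-order Taylor polynomial $I+h\cU+\frac12h^2(\cU_x+\cU^2)$ in $(h,h\lambda)$. Hence
\[
\cL_n'=\cE(x+h,x)+h^3\mathcal D(x,\lambda)+O(h^4|\lambda|^4),
\]
where $\mathcal D$ is a cubic polynomial in $\lambda$ with smooth coefficients.

Multiply these $2N$ expansions, using the boundedness of $\cE$. The terms of order two and higher in the perturbation contribute $O(h^4|\lambda|^6)=O(h^3|\lambda|^4)$. The first-order terms form a Riemann sum. We obtain
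\begin{equation}\label{Pi}
\Pi=\cE(\ell,-\ell)+h^2\int_{-\ell}^\ell\cE(\ell,x)\mathcal D(x,\lambda)\cE(x,-\ell)\,dx+O(h^3|\lambda|^4).
\end{equation}
Since $w^N=e^{\ii\lambda\ell}(1+O(h^2|\lambda|^3))$, this gives
\[
\sa_h=\sa+O(h^2|\lambda|^3),\qquad\sbb_h=\sbb+h^2\sbb_2+O(h^3|\lambda|^4),
\]
with $\sbb_2(\lambda)$ independent of $h$.

Letting $h\to0$ in Lemma \ref{L-decay} proves the claims about $\sa$ and $\sr$. It also shows that $\sbb$ decreases rapidly for $0\le\im\lambda\le R$, where $|w|^{-N}$ is bounded by \eqref{wbd}.

The function $\sbb_2$ decreases rapidly there as well. Given $s\ge2$ and a large $\lambda$, choose a mesh size $h'=\ell/N'$ between $\frac12|\lambda|^{-s}$ and $|\lambda|^{-s}$. Lemma \ref{L-decay} with exponent $3s$ gives
\[
|\sbb_2|\le h'^{-2}(|\sbb_{h'}|+|\sbb|)+Ch'|\lambda|^4\le C_s|\lambda|^{4-s}.
\]
Now \eqref{rdiff} follows from $\sa_h(\sr_h-\sr)=(\sbb_h-\sbb)-\sr(\sa_h-\sa)$.
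\end{proof}

\subsection{The lattice solution in the Cauchy operator scheme}

Define the domains
\[
\Omega=\{z:|z|>R,\ \im z>|z|^{-k}\},\qquad\Omega_h=\Omega\cap\{|z|<h^{-k-1}\}.
\]
On their positively oriented boundaries $\Gamma$ and $\Gamma_h$ we place the measures
\[
d\mu=-\frac{\sr(z)\,dz}{2\pi\ii}\ \text{ on }\Gamma,\qquad d\mu_h=-\frac{\sr_h(z)\,dz}{2\pi\ii}\ \text{ on }\Gamma_h.
\]
For small $h$ we have $p\in\Omega_h$, and $\sa_h$ has no zeros in $\overline\Omega$ by Lemma \ref{L-decay}.

\begin{lemma}\label{L-rep}
For small $h$, the solution with data \eqref{data} satisfies $\Theta_{n,m}u_{n,m}=S[\rho_{n,m}\mu_h]$ for all $n\in\mathbb Z$ and $m\ge0$.
\end{lemma}

\begin{proof}
Let $\Psi$ solve $\wt\Psi=L\Psi$, $\wh\Psi=M\Psi$, with $\Psi=\Psi^0$ for $n\ge N$. Put $Y=\Psi(\Psi^0)^{-1}\in\HH$ and denote its entries as in \eqref{Y}. Then $Y=I$ for $n\ge N$, while for $n<N$
\[
Y_{n,m}=\adj(L_{N-1,m}\cdots L_{n,m})\,\diag(p-\lambda,p^*-\lambda)^{n-N}.
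\]
So $\alpha$ and $\beta^\#$ are rational, with no pole except $p$. At infinity, $\beta^\#\to1$ and $\lambda\alpha\to-\sum_{j=n}^{N-1}a_{j,m}=u_{n,m}$.

On the row $m=0$ we have $\Lambda^n\Psi_{n,0}(\sa_h,\sbb_h)^T=D_-^n\chi_n$, because both sides solve the same recursion and agree at $n=N$. In particular,
\[
\Psi_{n,0}(1,\sr_h)^T=\sa_h^{-1}(p^*-\lambda)^ne_1\qquad(n\le-N),
\]
which is holomorphic on $\overline\Omega$. Every site can be reached from one of these by steps to the right and upwards. Such steps multiply $\Psi$ by polynomial matrices. Hence $\Psi_{n,m}(1,\sr_h)^T$ is holomorphic on $\overline\Omega$ at every site. Dividing by $\Psi^0_{11}$, which has no zeros there, shows that
\[
\alpha+\Theta^{-1}\rho\,\sr_h\,\beta\qquad\text{and}\qquad\beta^\#-\Theta^{-1}\rho\,\sr_h\,\lambda\alpha^\#
\]
are holomorphic on $\overline\Omega$.

For $\im\lambda\le0$, Cauchy's formula now gives
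\[
\alpha(\lambda)=\frac1{2\pi\ii}\oint_{\Gamma_h}\frac{\alpha(z)\,dz}{\lambda-z}=\int\frac{\beta(z)\,\Theta^{-1}\rho(z)\,d\mu_h(z)}{\lambda-z}.
\]
The same argument applies to $\beta^\#-1$. Thus \eqref{DE} holds for the measure $\Theta^{-1}\rho\mu_h$, and Lemma \ref{L-solv} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}

On $\Gamma$ we have $\omega(z)\le3|z|^k$ and $|z|^{k-1}\im z\le R^k$. So $\mu$ is admissible by Lemma \ref{L-cons}. By Proposition \ref{P-cont},
\[
U(x,t):=S[e^{\ii\vartheta}\mu]
\]
is a smooth solution of the $k$-th flow. Let $\rho=\rho_{n,d\tau}$ with $|x|,|t|\le K$. Then $\tau$ and $|n|$ are at most $Ch^{-k}$.

\medskip\noindent\emph{Step 1: $\rho$ and $w^{-N}$ are bounded on $\Gamma_h$.}
Fix a small $y_0>0$ such that \eqref{phase} holds for $|y|\le2y_0$. There are three cases.

If $|hz/2|\le y_0$, then
\begin{equation}\label{logrho}
\log\rho=\frac{2\ii x}h\arctan\frac{hz}2+\ii\tau\varphi\Big(\frac{hz}2\Big).
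\end{equation}
Both $\arctan$ and $\varphi$ are real on the real axis, and $\varphi'(y)=O(|y|^{k-1})$. Hence
\[
\big|\log|\rho|\big|\le C(|x|+|t||z|^{k-1})\im z\le C.
\]

If $z\in\Gamma$ and $|hz/2|>y_0$, then $\im z\le Ch^k$. By \eqref{wbd}, $|w|=1+O(h^{k+1})$.

If $|z|=h^{-k-1}$, then $|w|=1+O(1/(h|z|))=1+O(h^k)$.

In the last two cases $|w_{q_j}|\le1$ gives $|\rho|\le|w|^n\le C$. Finally, $w^{-N}$ is bounded on $\Gamma$ by \eqref{wbd}, and on the large arc by the third case.

\medskip\noindent\emph{Step 2: the measures are close.}
We claim that
\begin{equation}\label{close}
\|\rho\mu_h-e^{\ii\vartheta}\mu\|_2\le Ch^2.
\end{equation}
Put $\delta=1/(2k+5)$. For $|z|\le h^{-\delta}$ the two contours coincide. There \eqref{phase} and \eqref{logrho} give $\log\rho=\ii\vartheta+O(h^2|z|^{k+2})$, with a bounded error term. By Step 1 and Lemma \ref{L-cons}, this part contributes at most
\[
\int_{\Gamma\cap\{|z|\le h^{-\delta}\}}|z|^{2k}\big(C_sh^2|z|^{-s}+Ch^3|z|^4\big)|dz|\le Ch^2+Ch^{3-(2k+5)\delta}\le Ch^2.
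\]

On the rest of $\Gamma_h$, Lemma \ref{L-decay} and Step 1 give $|\rho\,\sr_h|\le C_sh^{\delta s}$ for every $s$. The length of $\Gamma_h$ and the weight $\omega$ on it are bounded by fixed powers of $1/h$. So this part is $O(h^2)$. The rest of $\Gamma$ contributes $O(h^2)$ because $\sr$ decreases rapidly. This proves \eqref{close}.

\medskip\noindent\emph{Step 3: the error estimate.}
The measures $e^{\ii\vartheta}\mu$ with $|x|,|t|\le K$ form a compact set in the norm $\|\cdot\|_2$. By Lemma \ref{L-solv}, $S$ is Lipschitz near this set. Now \eqref{close} and Lemma \ref{L-rep} give \eqref{main}. For $\tau=0$ the estimate reads $|U_0(nh)-U(nh,0)|\le Ch^2$. Letting $h\to0$ gives $U(\cdot,0)=U_0$.

\medskip\noindent\emph{Step 4: Schwartz solutions.}
Let $W\in C^1(\mathcal I;\mathcal S(\RR))$ solve the flow with data $U_0$. Let $\Phi\in\HH$ be the joint solution of its Lax pair that equals $e^{-\ii\lambda x\sigma_3/2}$ for $t=0$, $x\ge\ell$. It is entire in $\lambda$. Put $Y=\Phi e^{\ii\vartheta\sigma_3/2}$, with entries as in \eqref{Y}.

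We use the standard Jost solutions of \eqref{AKNS}, with $W(\cdot,t)$ in place of $U_0$ \cite{APT}. For $\im\lambda\ge0$ they give unique solutions $\phi_\pm$ of \eqref{U} such that
\[
Z\phi_+e^{-\ii\lambda x/2}\to e_2\quad(x\to+\infty),\qquad Z\phi_-e^{\ii\lambda x/2}\to e_1\quad(x\to-\infty).
\]
At fixed $x$ these two expressions are $e_2+O(1/\lambda)$ and $e_1+O(1/\lambda)$ as $\lambda\to\infty$. Also $\sa=1+O(1/\lambda)$.

Since $\cV_k\to-\frac{\ii}{2}\lambda^k\sigma_3$ as $|x|\to\infty$, the vectors $e^{\pm\ii\lambda^kt/2}\phi_\pm$ solve the $t$-equation too. They equal $\Phi e_2$ and $\Phi(\sa,\sbb)^T$ at $t=0$, and therefore for all $t$. Hence, for large $\lambda$ with $\im\lambda\ge0$,
\[
\beta=1+O(1/\lambda),\qquad\lambda\alpha^\#=W^*+O(1/\lambda),\qquad Y(1,\sr e^{\ii\vartheta})^T=e_1+O(1/\lambda).
\]
The first two relations give $Ye_1-e_1=O(1/\lambda)$ in the lower half-plane. The third gives the same between $\RR$ and $\Gamma$, where $\sr e^{\ii\vartheta}$ decreases rapidly.

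Apply Cauchy's formula to $Ye_1-e_1$ below $\Gamma$, and Cauchy's theorem to $Y(1,\sr e^{\ii\vartheta})^T-e_1$ in $\Omega$. This yields \eqref{DE} for the measure $e^{\ii\vartheta}\mu$. By Lemma \ref{L-solv}, $W=S[e^{\ii\vartheta}\mu]=U$. \qed

\section{Conclusions}\label{S6}

The dGI and dhGI models of \cite{MZ} come from the single zero-curvature equation \eqref{ZC}. Generically they differ only by multiples of the quantity $\Delta$ that it sets to zero. The autonomous lattice reaches exactly the orders two and three, and each further lattice parameter adds two more. With the minimal number of parameters, every flow of the GI hierarchy has an explicit and globally solvable discretization that converges at second order for data of any size.

Our proof uses compact support to continue the reflection coefficient off the real axis. It uses smoothness to absorb the powers of $1/h$ that arise on the contour. We have not treated rough or slowly decaying data, error bounds that are uniform in time, or the nonlocal reductions of \cite{MZ}. For the latter, the positivity argument of Lemma \ref{L-solv} is not available.

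\appendix
\section{Identification of the dGI and dhGI models}\label{App}

The dGI models of \cite[\S3.2]{MZ} are obtained by eliminating an auxiliary field $u_1$ from a pair of equations. Substitute \eqref{dict} into the first equation and divide by $p^*q^*\Theta$. The result is
\begin{equation}\label{A1}
pA-p^*\wt A+q^*\wh a-qa-(A-a)X-(A+\wh a)X'=0,
\end{equation}
where $X=u_1-\wh{\wt u}_1$ and $X'=\wh u_1-\wt u_1$. The square-root expressions given there for $u_1-\wt u_1$ and $u_1-\wh u_1$ become
\[
\epsilon_p=f-p^*-\wt va,\qquad\epsilon_q=F-q^*-\wh vA.
\]
They satisfy $\epsilon_q+\wh\epsilon_p-\epsilon_p-\wt\epsilon_q=\Delta$. The four models correspond to the choices
\[
X\in\{\epsilon_q+\wh\epsilon_p,\ \wt\epsilon_q+\epsilon_p\},\qquad X'\in\{\epsilon_p-\epsilon_q,\ \wh\epsilon_p-\wt\epsilon_q\}.
\]

With the first choice in both places, the left side of \eqref{A1} is
\[
(p+p^*)A-(q+q^*)a+F(a+\wh a)-\wh f(A-a)-f(A+\wh a)+aA(b-B)+A\wh a\wh b-a\wh a\wt B.
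\]
Inserting $p+p^*=\wh f+\wh g-\wh a\wh b$ and $q+q^*=F+G-AB$ turns this into
\[
\wh aF+\wh gA-f(A+\wh a)+a(\wh f-G+Ab-\wh a\wt B).
\]
This equals $E_1+a\Delta$, because $\wt F+\wt G-\wt A\wt B=F+G-AB$. The second choice of $X$ adds $(A-a)\Delta$, and the second choice of $X'$ adds $-(A+\wh a)\Delta$. These give the four values of $\xi$ in \eqref{four}.

The second equation of \cite{MZ} is the image of the first under
\[
u\leftrightarrow v,\quad f\leftrightarrow g,\quad F\leftrightarrow G,\quad p\leftrightarrow p^*,\quad q\leftrightarrow q^*,\quad u_1\mapsto uv-u_1.
\]
This substitution sends $E_1$ to $E_2$ and $\Delta$ to $-\Delta$, which proves \eqref{four}.

Finally, let $p',q'$ be the real parameters of the dhGI models in \cite[\S4.2]{MZ}, whose fields and roots are denoted there by $U_1,U_3,\mathcal V,P',Q'$. Put
\[
p=-\ii p',\qquad q=-\ii q',\qquad (U_1,U_3,\mathcal V,P',Q')=(-\ii u_1,\ u_3,\ \nu,\ -\ii P,\ -\ii Q).
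\]
Then $\Theta=(-1)^{n+m}$, and \eqref{A1} becomes
\[
(p'-q'+\wh U_1-\wt U_1)(\wh{\wt U}_3-U_3)+(p'+q'+U_1-\wh{\wt U}_1)(\wt U_3-\wh U_3)=0.
\]
Its image under the substitution above is the same equation with $\mathcal V$ for $U_3$ and $U_1+\ii U_3\mathcal V$ for $U_1$. The formula for $\epsilon_p$ becomes
\[
2(p'+U_1-\wt U_1)=\ii(U_3+\wt U_3)(\wt{\mathcal V}-\mathcal V)+P',
\]
and similarly for $\epsilon_q$. These are the relations from which the dhGI models are built, with the same four eliminations of the auxiliary field.

\end{document}
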